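\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Knots of bounded genus and $\nu^+$-equivalence]{Knots of bounded genus have infinite rank modulo $\nu^+$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cn}{\mathcal{C}_{\nu^+}}

\begin{document}

\begin{abstract}
Sato showed that the knots of genus one generate an infinite cyclic group modulo $\nu^+$-equivalence, and asked whether the knots of genus at most $g$ generate a finitely generated group for every $g$. We answer this question in the negative: the group has infinite rank for all $g\geq 856$. Our examples come from families of knots related by null-homologous full-twists. We also determine the growth of $\nu^+$ on the multiples of any knot up to a bounded error. As a consequence, every real-valued homomorphism which preserves Sato's partial order is an integral of the $\Upsilon$-invariant.
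\end{abstract}

\maketitle

\section{Introduction}

\subsection{$\nu^+$-equivalence classes of knots of bounded genus}

Let $\nu^+$ be the concordance invariant of Hom and Wu \cite{hom-wu}, and let $-K$ denote the mirror of a knot $K$ with reversed orientation. Two knots $K$ and $J$ are {\it $\nu^+$-equivalent} if $\nu^+(K\#(-J))=\nu^+(J\#(-K))=0$ \cite{hom,kim-park}. By a theorem of Hom, this happens exactly when their knot Floer complexes agree up to acyclic summands. The equivalence classes form a quotient $\Cn$ of the concordance group, and this quotient records all the concordance information in $CFK^\infty$.

In \cite{sato-twist}, Sato proved a full-twist inequality for $\nu^+$ and used it to study the partial order on $\Cn$ in which $x\leq y$ means $\nu^+(x-y)=0$. With this order he later showed that a knot of genus one is $\nu^+$-equivalent to the unknot or to one of the two trefoils \cite{sato-genus}. Let $\mathcal{G}_g\subset\Cn$ be the subgroup generated by the knots of Seifert genus at most $g$. Then $\mathcal{G}_1\cong\Z$, although genus one knots have infinite rank in the concordance group. Sato asked whether $\mathcal{G}_g$ is finitely generated for every $g$ \cite[Section 1.1]{sato-genus}.

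The standard invariants point towards a positive answer. On knots of genus at most $g$, the invariants $\tau$, $V_k$ and $\Upsilon$ take only finitely many values, and all but finitely many of the homomorphisms $\varphi_j$ of \cite{DHST} vanish. Sato found infinitely many inequivalent formal complexes of genus one, but he also proved that only one of them comes from a knot. As far as we know, it has been open even whether the knots of some fixed genus represent infinitely many classes. Our main theorem settles both questions.

\begin{thm}\label{thm main}
For every $g\geq 856$, the group $\mathcal{G}_g$ contains a free abelian subgroup of infinite rank. In particular, it is not finitely generated.
\end{thm}

The examples are obtained by twisting. For a pattern $P$ in the standard solid torus $V\subset S^3$, let $P(O,n)$ be the $n$-twisted satellite of the unknot $O$. If $P$ bounds an oriented surface of genus $g$ in $V$, then $P$ has winding number zero and every $P(O,n)$ has genus at most $g$. Hence Theorem \ref{thm main} follows from the next theorem.

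\begin{thm}\label{thm patterns}
There are patterns $P^1,P^2,\dots$, each bounding an oriented surface of genus $856$ in $V$, with the following property. For every $r$ and all sufficiently large $n$, the knots $P^1(O,n),\dots,P^r(O,n)$ are linearly independent in $\Cn$.
\end{thm}

\begin{remark}
We have not tried to minimize the genus. Sato's question remains open for $2\leq g\leq 855$.
\end{remark}

For a pattern $P$ of winding number zero, the full-twist inequality shows that the class of $P(O,n)$ is non-increasing in $n$ \cite[Corollary 1.8]{sato-twist}. For the Whitehead pattern it changes only once \cite{sato-genus}. In general it can change infinitely often.

\begin{cor}\label{cor twist}
There is a pattern $P$ of winding number zero for which infinitely many of the inequalities
$$
[P(O,1)]_{\nu^+}\geq [P(O,2)]_{\nu^+}\geq [P(O,3)]_{\nu^+}\geq\cdots
$$
are strict.
\end{cor}

\subsection{The partial order on large multiples}

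Our second result describes the large-scale structure of $\Cn$. It is known that $-\Upsilon_K(t)\leq t\,\nu^+(K)$ \cite{OSS}. We show that this bound is asymptotically sharp for every knot. We write $nK$ for the connected sum of $n$ copies of $K$.

\begin{thm}\label{thm stable}
Let $K$ be a knot, and put $\sigma=\sup_{0<t\leq 2}(-\Upsilon_K(t)/t)$.
\begin{enumerate}
\item There is a constant $c$ such that $n\sigma\leq\nu^+(nK)\leq n\sigma+c$ for all $n\geq1$.
\item If $\Upsilon_K(t)>0$ for all $0<t<2$, then $\nu^+(nK)=0$ for all large $n$.
\end{enumerate}
\end{thm}

Sato observed that $\tau$ and $-\Upsilon(t)$ preserve the partial order \cite[Proposition 1.5]{sato-twist}. Theorem \ref{thm stable} gives a converse.

\begin{cor}\label{cor order}
A homomorphism $f\colon\Cn\to\R$ preserves the partial order if and only if there is a finite non-negative Borel measure $\mu$ on $[0,1]$ with
$$
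f(x)=\int_0^1\frac{-\Upsilon_x(t)}{t}\,d\mu(t).
$$
Here the value of the integrand at $t=0$ is $\tau(x)$.
\end{cor}

It also shows where finite generation fails. Call $x\in\Cn$ {\it bounded} if $\nu^+(nx)$ is a bounded function of $n\in\Z$.

\begin{cor}\label{cor bounded}
An element $x\in\Cn$ is bounded if and only if $\Upsilon_x=0$. For every $g$, the group $\mathcal{G}_g$ is the direct sum of a free abelian group of finite rank and its subgroup of bounded elements. The latter has infinite rank if $g\geq856$.
\end{cor}

\subsection{The idea of proofs: widths of Newton polygons}

To prove Theorem \ref{thm patterns}, we need invariants which are not controlled by the genus. We map the knot Floer complex to a graded ring whose degree zero part is a Laurent polynomial ring in two variables, and we measure the Newton polygon of the image. For a class of knots which we call {\it admissible}, and for each linear function $\lambda\colon\R^2\to\R$, this leads to two numbers $w_\lambda^-(K)$ and $w_\lambda^+(K)$.

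\begin{prop}\label{prop width}
The following assertions hold.
\begin{enumerate}
\item If $K$ is admissible, then $0\leq w^-_\lambda(K)\leq w^+_\lambda(K)<\infty$. The unknot is admissible and $w^+_\lambda(O)=0$.
\item Admissibility and $w^\pm_\lambda$ depend only on the $\nu^+$-equivalence class.
\item If $K$ and $J$ are admissible, then so is $K\#J$, and
$$
w^-_\lambda(K\#J)\geq w^-_\lambda(K)+w^-_\lambda(J),\qquad
w^+_\lambda(K\#J)\leq w^+_\lambda(K)+w^+_\lambda(J).
$$
\end{enumerate}
\end{prop}

To construct $K_{b,n}=P^b(O,n)$, we take the link of a plane curve singularity with four branches, reverse two of its components, and join the components by bands. Reversing the components keeps the genus bounded. The Floer complex of the link is known from work of Gorsky and N\'emethi \cite{GN1,GN2} and of Borodzik, Liu and Zemke \cite{BLZ}. We do not compute the complex of the knot. However, Zemke's cobordism maps transfer enough information to show that its Newton polygon is close to a long segment, whose slope depends on $b$.

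\begin{prop}\label{prop compute}
For all $b,n\geq1$, the knot $K_{b,n}$ is admissible. Moreover, there is a constant $c(b,\lambda)$, independent of $n$, such that
$$
n\,|\lambda(2,4b)|\leq w^-_\lambda(K_{b,n})\leq w^+_\lambda(K_{b,n})\leq n\,|\lambda(2,4b)|+c(b,\lambda).
$$
\end{prop}

Theorem \ref{thm patterns} follows because segments of different slopes are independent under Minkowski sum.

Changing the coefficient ring is a known source of concordance invariants; see for instance \cite{OSS,KM}. Those papers use valuation rings, whereas our ring has zero divisors and this is essential. The idea of recording how different generators become homologous goes back to Kim and Livingston \cite{kim-livingston}, and was developed further in \cite{sato-genus}.

\section{Preliminaries}

In this section, we collect the facts on knot and link Floer complexes that we use. Throughout, $\F=\Z/2\Z$.

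\subsection{Knot complexes}

Let $R=\F[W,Z]$, and let $C(K)$ be the knot Floer complex of $K$ over $R$. It is a finitely generated free bigraded complex, and it carries the same information as $CFK^\infty(K)$ \cite{OS,zemke-gr}. We use only the average of the two Maslov gradings, which is lowered by one by each of $W$, $Z$ and $\partial$. A map is {\it homogeneous} if it shifts this grading by a constant.

Regard $\K=\F[Z^{\pm1}]$ as an $R$-algebra by $W\mapsto Z$. We need three standard facts.
\begin{enumerate}
\item[(K1)] $H_*(C(K)\otimes_R\K)\cong\K$.
\item[(K2)] $C(K\#J)\simeq C(K)\otimes_RC(J)$ \cite{OS}.
\item[(K3)] If $K$ and $J$ are $\nu^+$-equivalent, then there are grading-preserving chain maps $C(K)\to C(J)$ and $C(J)\to C(K)$ which induce isomorphisms on homology over $\K$. This follows from Hom's theorem \cite{hom}; see \cite[Theorem 1.1]{sato-genus}.
\end{enumerate}

\subsection{Link complexes and bands}

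Let $L$ be an oriented link with $\ell$ components and with basepoints $w_i,z_i$ on the $i$-th component. Its link Floer complex $CFL(L)$ is a finitely generated free complex over
$$
S=\F[U_1,V_1,\dots,U_\ell,V_\ell],
$$
where $U_i$ counts $w_i$ and $V_i$ counts $z_i$. Reversing the $i$-th component interchanges $U_i$ and $V_i$, and preserves the average of the Maslov gradings up to a constant. We put $C(L)=CFL(L)\otimes_SR$, where $U_i\mapsto W$ and $V_i\mapsto Z$.

For a free complex over $S$ with a chosen basis, let $\Phi_i$ be the derivative of the matrix of $\partial$ with respect to $U_i$. Differentiating the equations $\partial^2=0$ and $\partial\phi=\phi\partial$ shows that $\Phi_i$ is a chain map, and that it commutes up to homotopy with every chain map $\phi$ of free complexes over $S$. It induces a map on $C(L)$, again denoted by $\Phi_i$.

\begin{lem}\label{lem band}
Suppose that a knot $K$ is obtained from $L$ by attaching $\ell-1$ oriented bands. Then there are homogeneous chain maps $f\colon C(K)\to C(L)$ and $g\colon C(L)\to C(K)$ such that $g\,\Phi_1\cdots\Phi_{\ell-1}f$ induces multiplication by $Z^{\ell-1}$ on $H_*(C(K)\otimes_R\K)$.
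\end{lem}

\begin{proof}
We use the following results of Zemke. A link cobordism $\Sigma\subset S^3\times[0,1]$, divided into subsurfaces $\Sigma_w$ and $\Sigma_z$ containing the $w$- and $z$-basepoints, induces a homogeneous chain map, and these maps respect composition \cite{zemke-fun,zemke-gr}. The map $\Phi_i$ is induced by the product cobordism in which the $w$-strip on the $i$-th component is cut into two disks, one at each end \cite[Section 4]{zemke-sum}. Finally, suppose that $\Sigma$ is a connected cobordism between knots, divided by two arcs running from one knot to the other. Then, after inverting $W$ and $Z$, its map on homology is multiplication by $W^{g(\Sigma_w)}Z^{g(\Sigma_z)}$ \cite[Theorem 1.7]{zemke-gr}.

The bands give a connected planar cobordism from $K$ to $L$. Let $\Sigma_w$ be a disk in it which meets each boundary circle in one arc. Let $f$ be the resulting map, and let $g$ be the map of the reversed cobordism. Then $g\,\Phi_1\cdots\Phi_{\ell-1}f$ is induced by a cobordism of genus $\ell-1$ from $K$ to itself. Its $w$-subsurface consists of two disks joined along one arc in the last component of $L$, so it is a strip from $K$ to $K$. The complement of this strip has genus $\ell-1$, and the lemma follows.
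\end{proof}

\subsection{Algebraic links}

Let $B=B_1\cup\dots\cup B_\ell$ be a reduced plane curve germ, and let $L$ be its link with the complex orientation. For $v\in\Z^\ell$, let $\mathcal{J}(v)\subset\mathbb{C}\{x,y\}$ be the ideal of functions which vanish to order at least $v_i$ on the normalization of $B_i$ for all $i$. Let $h(v)$ be its colength.

We make the ring $\mathcal{L}=\F[U^{\pm1},V_1^{\pm1},\dots,V_\ell^{\pm1}]$ an $S$-algebra by $U_i\mapsto UV_i^{-1}$. Both $\mathcal{L}$ and $S$ are then graded by the group of monomials of $\mathcal{L}$, and we call this the {\it multigrading}. It is equivalent to the Maslov and Alexander gradings together. The {\it total degree} of a monomial is defined by $\deg U=2$ and $\deg V_i=1$. We write $V^v=\prod_iV_i^{v_i}$.

\begin{thm}[\cite{GN1,GN2,BLZ}]\label{thm alg}
Up to an overall shift of gradings, $CFL(L)$ is graded homotopy equivalent over $S$ to the minimal free resolution of the module
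$$
M=\operatorname{span}_\F\{U^kV^{-v}\mid v\in\Z^\ell,\ k\geq h(v)\}\subset\mathcal{L}.
$$
\end{thm}

Indeed, Gorsky and N\'emethi prove that $L$ is an L-space link whose $H$-function is $h$ up to a reflection of the lattice, which says that the homology of $CFL(L)$ is $M$. Borodzik, Liu and Zemke prove that the complex of a plumbed L-space link, and in particular of an algebraic link, is a free resolution of its homology.

For a point $p$ equal or infinitely near to the origin, let $m_p\in\Z^\ell$ be the vector of multiplicities at $p$ of the strict transforms of the branches. We call $p$ a {\it multiple point} if the sum $|m_p|$ of the entries is at least two. There are finitely many multiple points.

\begin{lem}\label{lem gen}
The $S$-module $M$ is generated by the monomials
$$
\prod_pU^{k_p(k_p+1)/2}\,V^{-k_pm_p}\qquad(k_p\in\Z_{\geq0}),
$$
where $p$ runs over the multiple points.
\end{lem}

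\begin{proof}
First let $p$ run over all infinitely near points, with almost all $k_p$ zero. Passing through the points $p$ with virtual multiplicities $k_p$ imposes at most $\sum k_p(k_p+1)/2$ linear conditions on a function. By the virtual Noether formula, a function satisfying these conditions lies in $\mathcal{J}(\sum k_pm_p)$; see \cite[Chapter 4]{casas} for both facts. Hence each of the monomials belongs to $M$.

Conversely, $\mathcal{J}(v)$ is integrally closed and has finite colength. Let $k_p$ be the multiplicities of its base points. The Hoskin--Deligne formula \cite[Section 14.5]{HS} states that $h(v)=\sum k_p(k_p+1)/2$. The least order of an element of $\mathcal{J}(v)$ on $B_i$ is the $i$-th entry of $\sum k_pm_p$, so $\sum k_pm_p\geq v$. Therefore $U^{h(v)}V^{-v}$ is an $S$-multiple of one of the monomials.

Finally, if $|m_p|\leq1$, then the factor for $p$ lies in the image of $S$ and can be omitted.
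\end{proof}

\section{Proof of Proposition \ref{prop width}}

In this section, we define the widths $w^\pm_\lambda$ and prove their formal properties. Consider the $R$-algebra
$$
A=\F[\xi^{\pm1},\eta^{\pm1}][W,Z]\big/\big(Z^4+W^4,\ Z^6+\xi W^6,\ Z^7+\eta W^7\big).
$$
It is graded by the degree in $W$ and $Z$, so that $A=\bigoplus_{d\geq0}A_d$ and $A_0=\F[\xi^{\pm1},\eta^{\pm1}]$. Setting $\xi=\eta=1$ and $W=Z$ gives an $R$-algebra map $A\to\K$. The exponents $4,6,7$ are chosen so that the following lemma holds.

\begin{lem}\label{lem A}
For $a\leq7$, multiplication by $W^a$ is injective on $A_0$.
\end{lem}

\begin{proof}
Put $(c_0,\dots,c_7)=(1,\ \eta\xi^{-1},\ \xi,\ \eta,\ 1,\ \eta\xi^{-1},\ \xi,\ \eta)$. Then $c_{j+4}=c_j$ for $0\leq j\leq3$, $c_{j+6}=\xi c_j$ for $j=0,1$, and $c_7=\eta c_0$. Hence $Z^jW^{7-j}\mapsto c_j$ defines an $A_0$-linear map $A_7\to A_0$, and this map sends $W^7$ to $1$.
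\end{proof}

Let $K$ be a knot. A homogeneous class $y\in H_*(C(K))$ is {\it essential} if its image in $H_*(C(K)\otimes_R\K)$ is non-zero. We regard $A$ as a complex with zero differential and with $A_d$ in grading $-d$. A homogeneous $R$-linear chain map $F\colon C(K)\to A$ is {\it essential} if the induced map $H_*(C(K)\otimes_R\K)\to\K$ is non-zero. By (K1), we have $F(y)\neq0$ whenever $y$ and $F$ are both essential.

\begin{dfn}
A {\it matched pair} for $K$ is a pair $(y,F)$, both essential, such that $F(y)\in A_0$. The knot $K$ is {\it admissible} if it has a matched pair.
\end{dfn}

Let $N(F)\subset\Z^2$ be the set of exponents $(i,j)$ of the monomials $\xi^i\eta^j$ which appear in elements of $F(C(K))\cap A_0$. This set is finite, since $C(K)$ is finite-dimensional in each grading.

Let $y,y'\in H_*(C(K))$ be classes of the same grading. A {\it step} from $y$ to $y'$ is a relation $W^ay'=Z^ay$ with $a=4$, $6$ or $7$. Its {\it displacement} is $(0,0)$, $(1,0)$ or $(0,1)$ respectively. We also count the same relation as a step from $y'$ to $y$, with the opposite displacement. A {\it path} is a finite sequence of consecutive steps, and its displacement is the sum of their displacements. All classes on a path have the same grading and the same image over $\K$. Thus if one of them is matched with $F$, then all of them are.

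\begin{dfn}
For an admissible knot $K$ and a linear function $\lambda\colon\R^2\to\R$, we put
$$
w^-_\lambda(K)=\sup_v\lambda(v),\qquad
w^+_\lambda(K)=\inf_F\Big(\max_{N(F)}\lambda-\min_{N(F)}\lambda\Big).
$$
Here $v$ runs over the displacements of paths which start at the class of a matched pair, and $F$ runs over the maps of matched pairs.
\end{dfn}

\begin{proof}[Proof of Proposition \ref{prop width}]
(1) Let $(y,F')$ and $(y',F)$ be matched pairs. The elements $F(y)$ and $F'(y')$ are non-zero and homogeneous, and their degrees add up to zero. Since $A$ has no negative degrees, $(y,F)$ is also matched.

Now take a path $y=y_0,\dots,y_m$ with displacement $v=(v_1,v_2)$. All $F(y_j)$ lie in $A_0$. If $W^6y_{j+1}=Z^6y_j$, then $W^6F(y_{j+1})=\xi W^6F(y_j)$, and Lemma \ref{lem A} gives $F(y_{j+1})=\xi F(y_j)$. The other steps are treated in the same way. We obtain
$$
F(y_m)=\xi^{v_1}\eta^{v_2}F(y_0)\neq0.
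$$
Hence $v$ is the difference of two points of $N(F)$, which proves $w^-_\lambda\leq w^+_\lambda$. The empty path shows that $w_\lambda^-\geq0$. For the unknot, take $y=1\in R$ and the structure map $R\to A$.

(2) Let $\phi\colon C(K)\to C(J)$ and $\psi\colon C(J)\to C(K)$ be as in (K3). If $(y,F)$ is matched for $K$, then $(\phi_*y,F\psi)$ is matched for $J$. The map $\phi_*$ sends paths to paths with the same displacement, and $N(F\psi)\subset N(F)$. Thus $w^-_\lambda(J)\geq w^-_\lambda(K)$ and $w^+_\lambda(J)\leq w^+_\lambda(K)$. Equality follows by symmetry.

(3) Let $(y,F)$ and $(y',F')$ be matched pairs for $K$ and $J$. Using (K2), define $F''$ by $F''(c\otimes c')=F(c)F'(c')$. Then $(y\otimes y',F'')$ is matched, and $N(F'')\subset N(F)+N(F')$. Given paths starting at $y$ and at $y'$, we can follow first one and then the other in the tensor product. This gives a path starting at $y\otimes y'$ whose displacement is the sum of the two.
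\end{proof}

\section{Construction of the knots}

In this section, we define the patterns $P^b$. We fix the following constants, which satisfy $N_i=2a_id_i$.
$$
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
a_i&4&6&4&7\\
d_i&3&2&7&4\\
N_i&24&24&56&56
\end{array}
$$
For $1\leq i\leq4$, consider the branch in the $(s,t)$-plane parametrized by
$$
s=\zeta^{N_i},\qquad t=(-1)^i\zeta^{N_i}+\zeta^{N_i+2a_i}+\zeta^{N_i+2a_i+1}.
$$
Given $b,n\geq1$, let $B_i$ be its image in the $(x,y)$-plane under the map
\begin{equation}\label{eq maps}
\begin{array}{lll}
x=s,& y=(1+t)\,x^n&(i=1,2),\\
x=s^b(1+t),\quad& y=s\,x^n&(i=3,4).
\end{array}
\end{equation}
Let $L_{b,n}$ be the link of $B=B_1\cup\dots\cup B_4$. We write $\mathbf{e}_1,\dots,\mathbf{e}_4$ for the standard basis of $\Z^4$.

\begin{lem}\label{lem mult}
At each multiple point $p$ of $B$, we have $m_p=(2a_iu_{p,i})_i$ for a vector $u_p\in\Z^4$. These vectors are as follows:
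\begin{enumerate}
\item $u^b:=(3,2,7b,4b)$ at $n$ points,
\item $(3,2,0,0)$ at one point and $(0,0,7,4)$ at $b+1$ points,
\item $\mathbf{e}_i$ at $d_i$ points, for each $i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\leq j<n$, all four branches pass through the origin of the chart $(x,y/x^j)$, and their multiplicities there are the orders of $x$. These orders are $(24,24,56b,56b)$, which gives (1).

In the chart $(x,y')$ with $y'=y/x^n$, the branches $B_1,B_2$ pass through $(0,1)$, where $(s,t)$ are local coordinates. The branches $B_3,B_4$ satisfy $y'=s$. They pass with multiplicity $56$ through the origins of the charts $(x/s^j,s)$ for $0\leq j<b$, and then through the point $x/s^b=1$, where again $(s,t)$ are local coordinates. At $(s,t)=(0,0)$, the branch $B_i$ has multiplicity $N_i$. This gives (2).

One more blow-up separates the two branches in each pair. Then $B_i$ is given by $s=\zeta^{2a_id_i}$ and $t'=\zeta^{2a_i}(1+\zeta)$, where $t'=t/s-(-1)^i$. It has multiplicity $2a_i$ at the origins of the charts $(s/t'^j,t')$ for $0\leq j<d_i$. After that it is smooth, because $s/t'^{d_i}-1$ has order one in $\zeta$. This gives (3).
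\end{proof}

No branch is tangent to the $y$-axis. Computing the link in the boundary of a polydisk, we can therefore view $L_{b,n}$ as a closed braid in the unknotted solid torus $V=\{|x|=\varepsilon\}\times D^2$. Increasing $n$ by one replaces $y$ by $xy$, which adds a positive full-twist along the meridian disk of $V$. Let $L'_{b,n}$ be $L_{b,n}$ with its second and fourth components reversed.

\begin{lem}\label{lem surface}
The link $L'_{b,n}$ bounds an oriented surface in $V$ of Euler characteristic $-1708$. This surface has two components, each with two boundary circles.
\end{lem}

\begin{proof}
The two maps \eqref{eq maps} are injective on $\{s\neq0,\ |t|\leq1/2\}$. For small $\varepsilon$, their images meet $V$ in two disjoint solid tori, each with coordinates $(\arg s,t)$ and each containing one pair of components. We construct a surface in each of them.

Change the framing of the solid torus by passing from $t$ to $t/s$. The two components then lie in thin neighborhoods of two parallel longitudes, given by $t/s=\pm1$. In its neighborhood, the $i$-th component is the closed $N$-braid defined by $(\zeta^N,\zeta^{2a}+\zeta^{2a+1})$, where we omit the index $i$. This braid is the $2a$-fold parallel of $\sigma_1\cdots\sigma_{d-1}$ followed by $(\sigma_1\cdots\sigma_{2a-1})^{2a+1}$. It has $4a^2(d-1)+4a^2-1=2aN-1$ crossings.

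The two braids have the same number $N$ of strands and opposite orientations. If we smooth all crossings, the resulting $2N$ parallel circles bound $N$ disjoint oriented annuli, each joining a strand of one braid to a strand of the other. Adding a twisted band for each crossing gives a connected oriented surface bounded by the pair. The total number of bands is $191+287+447+783=1708$.
\end{proof}

We attach three bands in $V$ to the surface for $L'_{b,1}$, so that it becomes a connected oriented surface with one boundary circle. Its Euler characteristic is $-1711$, so its genus is $856$. We undo one full-twist of $V$ and let $P^b$ be the boundary of the resulting surface. Then for every $n\geq1$, the knot
$$
K_{b,n}=P^b(O,n)
$$
is obtained from $L'_{b,n}$ by attaching three oriented bands.

\section{Proof of Proposition \ref{prop compute}}

In this section, we fix $b$ and $n$ and write $K=K_{b,n}$. Let $M$ be the module of Theorem \ref{thm alg} for $L_{b,n}$. We use the monomials
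$$
X_i=(U_i/V_i)^{a_i}=U^{a_i}V_i^{-2a_i}\in\mathcal{L},
$$
which have total degree zero. Note that $U,X_1,\dots,X_4$ are multiplicatively independent.

At a multiple point $p$, put $\mu_p=|m_p|/2$, so that $X^{u_p}=U^{\mu_p}V^{-m_p}$. If $k=j+\mu_p-1$, then $U^{k(k+1)/2}V^{-km_p}$ equals $U^{j(j-1)/2}X^{ju_p}$ times a monomial independent of $j$. We divide $M$ by the product of these monomials, which only shifts its gradings. By Lemma \ref{lem gen}, we may thus assume that $M$ is generated by
\begin{equation}\label{eq gen}
\prod_pU^{j_p(j_p-1)/2}X^{j_pu_p}\qquad(j_p\geq1-\mu_p).
\end{equation}
In particular, $X^u\in M$ whenever $u$ is the sum of the $u_p$ over a set of multiple points. This includes $1\in M$.

Let $E$ be the minimal multigraded free resolution of $M$. Since two components have been reversed, we have $C(L'_{b,n})\simeq E\otimes_SR$, where from now on $S\to R$ is given by
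$$
U_1,V_2,U_3,V_4\mapsto W,\qquad V_1,U_2,V_3,U_4\mapsto Z.
$$
Accordingly, $\Phi_1,\Phi_2,\Phi_3$ now denote the derivatives of $\partial$ with respect to $U_1,V_2,U_3$. Lemma \ref{lem band} provides homogeneous chain maps
$$
f\colon C(K)\to E\otimes_SR,\qquad g\colon E\otimes_SR\to C(K).
$$

\subsection{A matched pair}

Let $G\subset\mathcal{L}$ be the $S$-subalgebra generated by the $X_i^{\pm1}$. By \eqref{eq gen}, we have $M\subset G$. In the Laurent polynomial ring $S[X^{\pm1}]$ on four indeterminates $X_i$, put
$$
\rho_i=V_i^{a_i}X_i+U_i^{a_i}\quad(1\leq i\leq4),\qquad
\epsilon_i=U_iV_i+U_4V_4\quad(1\leq i\leq3).
$$
Let $E'$ be the Koszul complex over $S[X^{\pm1}]$ on these seven elements. We denote by $\theta_i$ the exterior generator with $\partial\theta_i=\epsilon_i$.

\begin{lem}\label{lem koszul}
The complex $E'$ is a free resolution of $G$ over $S$.
\end{lem}

\begin{proof}
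The element $\rho_i$ is irreducible, so $G_i=\F[U_i,V_i,X_i^{\pm1}]/(\rho_i)$ is a domain. In particular, it is flat over $\F[U_iV_i]$. The Koszul complex on the $\rho_i$ resolves $G_1\otimes_\F\dots\otimes_\F G_4$, which is flat over $\F[U_1V_1,\dots,U_4V_4]$. Therefore the $\epsilon_i$ form a regular sequence on this ring, and the quotient is flat over $\F[U]$. Hence the quotient embeds in its localization at $U$. This localization is $\mathcal{L}$, and the image is $G$.
\end{proof}

We lift the inclusion $M\subset G$ to a multigraded chain map $\iota\colon E\to E'$. As a basis of $E'$ over $S$, we take the products of the monomials $X^u$ with the exterior monomials. Define an $R$-linear map
$$
\Pi\colon E'\otimes_SR\to A,\qquad X^u\theta_1\theta_2\theta_3\mapsto\xi^{u_2}\eta^{u_4},
$$
by sending all other basis elements to zero. The $\epsilon_i$ vanish in $R$, and the $\rho_i$ vanish in $A$ under $(X_1,X_2,X_3,X_4)\mapsto(1,\xi,1,\eta)$. Hence $\Pi$ is a chain map. It is homogeneous because the $X_i$ have total degree zero. We put
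$$
F=\Pi\,\iota f\colon C(K)\to A.
$$

The homology of $E\otimes_SR$ in homological degree zero is $M\otimes_SR$. For $X^u\in M$, we put
$$
y_u=g_*(X^u\otimes1)\in H_*(C(K)).
$$
All of these classes have the same grading.

\begin{lem}\label{lem matched}
The pair $(y_0,F)$ is matched.
\end{lem}

\begin{proof}
We compute over $\K$. The modules $M$ and $G$ both become $\mathcal{L}$ when the variables of $S$ are inverted, so $\iota$ induces an isomorphism $H_*(E\otimes_S\K)\cong H_*(E'\otimes_S\K)$. This isomorphism commutes with the $\Phi_i$.

Over $\K$ we have $\rho_i=Z^{a_i}(X_i+1)$ and $\epsilon_i=0$. Hence $H_*(E'\otimes_S\K)$ is the exterior algebra over $\K$ on $\theta_1,\theta_2,\theta_3$. In this description, the class of $1\in M$ is $1$, the map $\Pi$ takes the coefficient of $\theta_1\theta_2\theta_3$, and $\Phi_i$ acts as $Z\,\partial/\partial\theta_i$.

Let $z$ generate $H_*(C(K)\otimes_R\K)$, and let $\alpha\in\K$ be the coefficient of $\theta_1\theta_2\theta_3$ in $f_*z$. Then $F(z)=\alpha$. Lemma \ref{lem band} gives
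$$
Z^3z=g_*\Phi_1\Phi_2\Phi_3f_*z=Z^3\alpha\,y_0.
$$
Thus $\alpha$ is a unit, and $y_0=\alpha^{-1}z$ over $\K$. So $y_0$ and $F$ are essential, and the image of $F(y_0)$ in $\K$ is $1$. Since $F(y_0)$ is homogeneous, it lies in $A_0$.
\end{proof}

\subsection{The two estimates}

\begin{lem}\label{lem lower}
There is a path starting at $y_0$ with displacement $n(2,4b)$.
\end{lem}

\begin{proof}
Suppose that $X^u$ and $X^{u+\mathbf{e}_i}$ both lie in $M$. Then $V_i^{a_i}X^{u+\mathbf{e}_i}=U_i^{a_i}X^u$ in $M$. This gives a step from $y_u$ to $y_{u+\mathbf{e}_i}$, whose displacement is $(0,0)$ for $i=1,3$, is $(1,0)$ for $i=2$, and is $(0,1)$ for $i=4$. It therefore suffices to go from $0$ to $nu^b$ by adding one $\mathbf{e}_i$ at a time, passing only through sums of the $u_p$ over sets of multiple points.

We use the list in Lemma \ref{lem mult}. Adding points of type (3) one by one, we reach $(0,0,7,4)$. We exchange these points for one point of type (2), which does not change the sum and makes them available again. After $b$ rounds we reach $(0,0,7b,4b)$. We then add the points with vectors $\mathbf{e}_1$ and $\mathbf{e}_2$ one by one, and reach $u^b$. Now we exchange all the points used so far for one point of type (1). Doing all of this $n$ times, we reach $nu^b$.
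\end{proof}

\begin{lem}\label{lem upper}
The set $N(F)$ lies within distance $c(b)$ of the segment from $(0,0)$ to $n(2,4b)$, where $c(b)$ does not depend on $n$.
\end{lem}

\begin{proof}
The image of $F$ is contained in the image of $\Pi\iota$. The degree zero part of the latter is spanned over $\F$ by those elements $\Pi\iota(e)$ which lie in $A_0$, where $e$ runs over a multihomogeneous basis of $E$.

Suppose that such an element is non-zero. Then some $X^u\theta_1\theta_2\theta_3$ appears in $\iota(e)$ with coefficient $1$. Hence $e$ has multidegree $U^3X^u$. This determines $u$, and $\Pi\iota(e)=\xi^{u_2}\eta^{u_4}$. In a minimal resolution, the multidegree of each basis element is a multiple of the multidegree of a generator of $M$ by a monomial of $S$. Thus $U^3X^u\in M$, and by \eqref{eq gen} we can write
$$
U^3X^u=\mathfrak{m}\cdot\prod_pU^{j_p(j_p-1)/2}X^{j_pu_p}
$$
for a monomial $\mathfrak{m}$ of $S$.

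Comparing total degrees gives $\deg\mathfrak{m}\leq6$ and $\sum_pj_p(j_p-1)/2\leq3$. By the first inequality, there are only finitely many possibilities for $\mathfrak{m}$, so $u-\sum_pj_pu_p$ lies in a fixed finite set. By the second, the distances from the $j_p$ to $\{0,1\}$ add up to at most three. In Lemma \ref{lem mult}, only the number of points of type (1) depends on $n$. Hence the distance from $u$ to the segment $[0,n]\,u^b$ is bounded in terms of $b$. Projecting to the coordinates $(u_2,u_4)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop compute}]
By Lemma \ref{lem matched}, the knot $K$ is admissible. The path of Lemma \ref{lem lower} and its reverse give the lower bound on $w_\lambda^-$. Lemma \ref{lem upper} gives the upper bound on $w_\lambda^+$. The middle inequality is Proposition \ref{prop width}(1).
\end{proof}

\section{Proof of the main theorems}

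In this section, we deduce Theorem \ref{thm patterns}, and hence Theorem \ref{thm main}, from Propositions \ref{prop width} and \ref{prop compute}.

\begin{proof}[Proof of Theorem \ref{thm patterns}]
Fix $r$. For integers $0\leq k\leq r+1$, put $\lambda_k(v_1,v_2)=(2kv_1-v_2)/4$, so that $\lambda_k(2,4b)=k-b$. Let $c$ be the largest of the constants $c(b,\lambda_k)$ with $1\leq b\leq r$ and $0\leq k\leq r+1$, and let $n>2rc$.

Suppose that $\sum_{b=1}^rq_b[K_{b,n}]_{\nu^+}=0$ for some integers $q_b$. Put
$$
Q=\sum_b|q_b|,\qquad \psi(k)=\sum_bq_b\,|k-b|.
$$
Let $J_+$ be the connected sum of the knots $q_bK_{b,n}$ with $q_b>0$, and let $J_-$ be that of the knots $|q_b|K_{b,n}$ with $q_b<0$. These two knots are admissible and $\nu^+$-equivalent. Hence
$$
n\sum_{q_b>0}q_b|k-b|\leq w^-_{\lambda_k}(J_+)\leq w^+_{\lambda_k}(J_-)\leq n\sum_{q_b<0}|q_b|\,|k-b|+cQ.
$$
The same holds with $J_+$ and $J_-$ interchanged, so $n|\psi(k)|\leq cQ$ for $0\leq k\leq r+1$. On the other hand,
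$$
\psi(b+1)-2\psi(b)+\psi(b-1)=2q_b.
$$
Therefore $n|q_b|\leq2cQ$ for each $b$, and summing gives $nQ\leq2rcQ$. Since $n>2rc$, we conclude that $Q=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor twist}]
Take $P=P^1$, and choose $\lambda$ with $\lambda(2,4)\neq0$. The numbers $w_\lambda^-(P(O,n))$ are finite and tend to infinity with $n$. Since they are invariants of $\nu^+$-equivalence, the sequence of classes is not eventually constant.
\end{proof}

\section{Results on large multiples}

In this section, we prove Theorem \ref{thm stable} and its corollaries. Here we work with the $\Z^2$-filtered complex $CFK^\infty$ and a filtered basis. A {\it generating cycle} is a cycle representing the non-zero element of $H_0(CFK^\infty)\cong\F$.

For $t\in[0,2]$, put $\ell_t(i,j)=(2-t)i+tj$. For a chain $z$, let $\ell_t(z)$ be the maximum of $\ell_t$ over the filtration levels of the terms of $z$. By \cite{livingston}, the number $-\Upsilon_K(t)$ is the minimum of $\ell_t(z)$ over the finitely many generating cycles $z$. Moreover, for an integer $s\geq0$, we have $\nu^+(K)\leq s$ if and only if some generating cycle is supported in $\{i\leq0,\ j\leq s\}$ \cite{hom-wu}.

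\begin{proof}[Proof of Theorem \ref{thm stable}]
The two descriptions above and the additivity of $\Upsilon$ give $n\sigma\leq\nu^+(nK)$.

For the upper bound, choose $0=t_0<\dots<t_m=2$ and generating cycles $z_1,\dots,z_m$ for $K$ such that $\ell_t(z_k)=-\Upsilon_K(t)$ on $[t_{k-1},t_k]$. For $0<k<m$, choose a chain $\omega_k$ with $\partial\omega_k=z_k+z_{k+1}$, as in \cite{kim-livingston}. Take $c_0\geq0$ with $\ell_{t_k}(\omega_k)\leq c_0-\Upsilon_K(t_k)$ for all these $k$. We claim that $\nu^+(nK)\leq s$ for every integer $s\geq0$ such that
\begin{equation}\label{eq s}
c_0-n\Upsilon_K(t_k)\leq t_ks\qquad(0<k<m).
\end{equation}
The claim implies (1) by taking $s=\lceil n\sigma+c_0/t_1\rceil$, and it implies (2) by taking $s=0$.

To prove the claim, let $D=CFK^\infty(K)^{\otimes n}$. For $0\leq k\leq m$, let $D_k$ be the subcomplex supported in the half-plane $\{\ell_{t_k}\leq t_ks\}$. Then $D_0\cap D_m$ is the subcomplex supported in $\{i\leq0,\ j\leq s\}$. Consider the sequence
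\begin{equation}\label{eq exact}
0\to D_0\cap D_m\to\bigoplus_{k=1}^m(D_{k-1}\cap D_k)\to\bigoplus_{k=1}^{m-1}D_k\to0,
\end{equation}
where the first map is the diagonal and the second is $(x_k)\mapsto(x_k+x_{k+1})$. We check its exactness at each filtration level $(i,j)$. The function $\ell_t(i,j)-ts$ is affine in $t$. So the set of $k$ for which $(i,j)$ lies in the $k$-th half-plane is an initial or a final segment of $\{0,\dots,m\}$. If this set is everything, then the second map is onto and its kernel is the diagonal. Otherwise the first term is zero, and the second map is given by a square triangular matrix with ones on the diagonal. Hence \eqref{eq exact} is exact.

By \eqref{eq s} and $\Upsilon_K(0)=\Upsilon_K(2)=0$, the generating cycle $z_k^{\otimes n}$ lies in $D_{k-1}\cap D_k$. Moreover,
$$
z_k^{\otimes n}+z_{k+1}^{\otimes n}
=\partial\sum_{e=0}^{n-1}z_k^{\otimes e}\otimes\omega_k\otimes z_{k+1}^{\otimes(n-1-e)}.
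$$
Each term of the sum contains $\omega_k$ only once, so the sum lies in $D_k$ by \eqref{eq s}. The long exact sequence of \eqref{eq exact} now gives a cycle in $D_0\cap D_m$ which is homologous to $z_1^{\otimes n}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor order}]
The integrals preserve the order by \cite[Proposition 1.5]{sato-twist}. Conversely, let $f$ preserve the order. For $x\in\Cn$, let $\upsilon_x$ be the integrand, which is a continuous function on $[0,1]$. For the class $T$ of the right-handed trefoil, we have $\upsilon_T=1$.

Suppose that $\upsilon_x\leq0$. By the symmetry $\Upsilon(t)=\Upsilon(2-t)$, the function $\Upsilon_{kx-T}$ is positive on $(0,2)$ for every $k\geq1$. Theorem \ref{thm stable}(2) gives $n(kx-T)\leq0$ for large $n$. Hence $kf(x)\leq f(T)$ for all $k$, and so $f(x)\leq0$.

It follows that $f$ defines a positive $\mathbb{Q}$-linear functional on the rational span of the functions $\upsilon_x$. As this span contains $1$, the functional is bounded by $f(T)$ times the supremum norm. By continuity and the Hahn--Banach theorem, it extends to a functional on $C([0,1])$ of norm $f(T)$. The norm equals the value at $1$, so the extension is positive, and the Riesz representation theorem gives $\mu$.
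\end{proof}

\begin{proof}[Proof of Corollary \ref{cor bounded}]
The first assertion follows from Theorem \ref{thm stable}(1), applied to $x$ and $-x$.

If $K$ has genus at most $g$, then each linear piece of $\Upsilon_K$ is $-\ell_t(i,j)=-2i-t(j-i)$ for integers $i,j$ with $|j-i|\leq g$. Since $\Upsilon_K(0)=0$, we have $|\Upsilon_K|\leq2g$, so only finitely many such lines can occur. Thus knots of genus at most $g$ have only finitely many $\Upsilon$-functions. The image of $\mathcal{G}_g$ under $\Upsilon$ is therefore free abelian of finite rank, and $\mathcal{G}_g$ splits as the sum of this image and the kernel. For $g\geq856$, the kernel has infinite rank by Theorem \ref{thm main}.
\end{proof}

\end{document}
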